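\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\bh}{{\rm B}(\mathcal{H})}
\newcommand{\mat}[1]{{\rm M}_{#1}}
\newcommand{\e}[1]{{\rm E}(#1)}
\newcommand{\ue}[1]{\overline{\overline{{\rm E}(#1)}}}
\newcommand{\icb}[1]{{\rm ICB}(#1)}
\newcommand{\ib}[1]{{\rm IB}(#1)}
\newcommand{\hg}{\otimes_h}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\her}{\operatorname{her}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Elementary operators on nonseparable C$^*$-algebras]{Uniform approximation by elementary operators on nonseparable C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

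\begin{abstract}
Magajna determined the separable C$^*$-algebras on which all ideal preserving completely bounded maps are norm limits of elementary operators, and asked whether separability is needed. It is: the full C$^*$-algebra of an uncountable free group has this property, and every unital C$^*$-algebra is a retract of one that has it. For exact C$^*$-algebras, however, the property forces subhomogeneity, and it holds for all ideals precisely when the algebra is a finite direct sum of homogeneous algebras of finite type.
\end{abstract}

\maketitle

\section{Introduction and the main results}

Let $A$ be a C$^*$-algebra with multiplier algebra $M(A)$. Ideals are understood to be closed and two-sided, and $A$ counts as an ideal of itself. An {\em elementary operator} of length at most $m$ is a map
$$x\mapsto\sum_{k=1}^m a_kxb_k\qquad(a_k,b_k\in M(A)).$$
Following \cite{M}, we write $\e{A}$ for the set of elementary operators and $\ue{A}$ for its closure in the operator norm. The bounded and the completely bounded maps which leave each ideal invariant form the sets $\ib{A}$ and $\icb{A}$. We say that $A$ has {\em property} (U) if
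$$\icb{A}\subseteq\ue{A}.$$

Magajna \cite[Theorem 1.1]{M} proved that {\em a separable C$^*$-algebra has property {\rm(U)} if and only if it is a finite direct sum of homogeneous C$^*$-algebras of finite type, and that $\ib{A}=\e{A}$ in that case.} Here $A$ is {\em $n$-homogeneous} if each of its irreducible representations has dimension $n<\infty$, and {\em subhomogeneous} if these dimensions are bounded. We call a homogeneous algebra $A$ {\em of finite type} if $M(A)$ is homogeneous. For separable $A$ this is equivalent to the definition by finite trivializing covers used in \cite{M}; see \cite[Remark 3.3]{M}.

The last sentence of \cite{M} leaves open whether the theorem is true without separability. We show that it is not, and determine which parts of it survive. No additional set-theoretic axioms are used.

Let $\mathbb F_I$ be the free group on a set $I$. For a unital $A$ let $\mu$ be the contraction from the Haagerup tensor product $A\hg A$ into the completely bounded maps on $A$, given by $\mu(a\otimes b)(x)=axb$.

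\begin{theorem}\label{th1}
Let $B$ be any unital C$^*$-algebra, $I$ an uncountable set and $A=B*C^*(\mathbb F_I)$ the full unital free product. Let $J$ be a nonzero ideal of $A$. Then every linear map $\phi:J\to J$ which preserves ideals is the restriction of $\mu(t)$ for a unique $t\in A\hg A$, and
$$\|\phi\|=\|\phi\|_{\rm cb}=\|t\|_h.$$
In particular, every ideal of $A$ has property {\rm(U)}, with approximation in the completely bounded norm.
\end{theorem}

Boundedness of $\phi$ is not assumed here. Since $B$ is a retract of $A$ (a subalgebra onto which $A$ projects homomorphically), property (U) puts no restriction on the unital subalgebras or quotients of an algebra. Combined with Magajna's theorem, the case $B=\bc$ shows that $C^*(\mathbb F_I)$ has property (U) if and only if $|I|\leq1$ or $I$ is uncountable.

The algebras in Theorem \ref{th1} are not exact, and this is unavoidable.

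\begin{theorem}\label{th2}
Let $A$ be an exact C$^*$-algebra, separable or not.
\begin{enumerate}
\item[(i)] If $A$ is not subhomogeneous, then $\icb{A}$ contains a complete contraction whose distance to $\e{A}$ has the largest possible value $1$.
\item[(ii)] All ideals of $A$ have property {\rm(U)} if and only if $A$ is a finite direct sum of homogeneous C$^*$-algebras of finite type. Then $\ib{J}=\e{J}$ for every ideal $J$.
\item[(iii)] If the primitive spectrum of $A$ is second countable, then property {\rm(U)} for $A$ alone is equivalent to the conditions in {\rm(ii)}.
\end{enumerate}
\end{theorem}

By Theorem \ref{th1}, exactness cannot be omitted from (i) or (ii). The next result shows that in (ii) the ideals cannot be omitted either.

\begin{theorem}\label{th3}
{\rm(i)} Let $B$ be a unital C$^*$-algebra whose irreducible representations have dimension at most $n$. Then $B$ is a retract of a unital C$^*$-algebra $A$ which obeys the same bound and satisfies $\ib{A}=\ue{A}$.

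{\rm(ii)} There is a unital C$^*$-algebra $A$ of density character $\aleph_1$, with irreducible representations of dimensions $1$ and $2$ only, such that $\ib{A}=\e{A}$ although $A$ is not a direct sum of homogeneous algebras.
\end{theorem}

Thus a unital C$^*$-algebra is a quotient of an exact algebra with property (U) if and only if it is subhomogeneous.

In the topology of pointwise convergence, $\e{A}$ is always dense in $\ib{A}$ \cite{M1}. For uniform approximation, the closest work after \cite{M} that we know of is by Gogi\'c \cite{G1} and by Gogi\'c and Timoney \cite{GT}. It concerns the closedness of $\e{A}$ and of the set of two-sided multiplications. In \cite{GT} it is also noted that the sufficiency in Magajna's theorem needs only a paracompact spectrum; the necessity is stated there for separable algebras. The question of when $\mu$ and its central version are isometric is treated in \cite{AM}, \cite{AST} and recently in \cite{G2}. Theorem \ref{th1} is mainly a statement about the range of $\mu$.

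The proof of Theorem \ref{th1} starts with an approximate form of what universal algebraists call affine completeness: congruence preserving functions are polynomial (see \cite{CGG} for free monoids). We derive it from the $\Delta$-system lemma, a familiar tool for producing nonseparable spaces with few operators. For Theorem \ref{th2}(i) we keep Magajna's idea of summing a series of elementary operators which converges pointwise but not uniformly. He obtains convergence by diagonalizing against a dense sequence. We obtain it from a splitting dichotomy and the random matrix theorem of Haagerup and Thorbj{\o}rnsen \cite{HT}. The use of random matrices to exploit exactness goes back to Junge and Pisier \cite{JP}.

Two of the proofs are short enough to be given at once. Recall that an $n$-homogeneous algebra is the algebra $\Gamma_0(\mathcal E)$ of continuous sections, vanishing at infinity, of a locally trivial bundle $\mathcal E$ with fibre $\mat{n}=\mat{n}(\bc)$ \cite{Fe}, \cite{TT}. Its multipliers are the bounded continuous sections \cite[Lemma 3.2]{M}.

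\begin{proof}[Proof of sufficiency in Theorem \ref{th2}{\rm(ii)}]
This is the argument of \cite[Section 1]{M}. We may assume that $A$ is homogeneous of finite type. Then $M(A)=\Gamma(\mathcal E)$ for a locally trivial bundle over a compact space $X$, and an ideal of $A$ has the form $J=\Gamma_0(\mathcal E|U)$ with $U$ open. A map $\phi\in\ib{J}$ induces a bounded continuous family $(\phi_t)_{t\in U}$ of linear maps on the fibres. Choose a finite partition of unity $(\chi_\alpha)$ on $X$ and continuous matrix units $e^\alpha_{ij}$ near the support of each $\chi_\alpha$. There $\phi_t(y)=\sum c^\alpha_{ijkl}(t)e^\alpha_{ij}(t)ye^\alpha_{kl}(t)$ with bounded continuous scalar coefficients. So $\phi$ is elementary, with coefficients $\chi_\alpha^{1/2}c^\alpha_{ijkl}e^\alpha_{ij}$ and $\chi_\alpha^{1/2}e^\alpha_{kl}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}{\rm(ii)}]
Let $G=\{1,\omega,\omega^2\}$ be the group of cube roots of unity and $|I|=\aleph_1$. The group $G$ acts by multiplication on the compact space $K=(G\cup\{0\})^I$, freely on $K\setminus\{0\}$. Put $d(g)={\rm diag}(1,g)$ and
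$$A=\{x\in C(K,\mat{2}):\ x(gt)=d(g)x(t)d(g)^*\ \text{for all}\ g\in G,\ t\in K\}.$$
This algebra has density character $\aleph_1$. Its values at $t\neq0$ fill $\mat{2}$, and its values at $0$ are the diagonal matrices. Since $0$ is not isolated, the $2$-homogeneous ideal $\{x:x(0)=0\}$ has no unit, so it is not a direct summand.

We use a standard fact: a continuous map $f$ from $K\setminus\{0\}$ to a finite dimensional vector space depends on countably many coordinates and extends continuously to $K$. To see this, let $W$ run through a countable base of the range. Disjoint families of nonempty open sets in $K$ are countable, so $f^{-1}(W)$ contains a dense countable union of basic cylinders. Let $S$ be a countably infinite set containing all coordinates involved. If nonzero points $t,t'$ agree on $S$, then $f(t)\in W$ implies $f(t')\in\overline W$; hence $f(t)=f(t')$. The extension is obtained by replacing all coordinates outside $S$ by $1$.

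Let $\phi\in\ib{A}$. For $t\ne0$ there is a linear map $\phi_t$ on $\mat{2}$ with $\phi(x)(t)=\phi_t(x(t))$. It depends continuously on $t$, and $\phi_{gt}=\Ad d(g)\circ\phi_t\circ\Ad d(g)^*$. By the fact above, $\phi_t$ extends continuously to $K$ and depends only on a set of coordinates $S=\{i_1,i_2,\ldots\}$. Both identities persist at $t=0$. So $\phi_0$ preserves the three eigenspaces of $\Ad d(\omega)$, which are $\bc e_{12}$, $\bc e_{21}$ and the diagonal. As $\phi$ preserves the kernels of the two characters at $0$, also $\phi_0(e_{ii})\in\bc e_{ii}$. Hence $\phi_0(y)=\sum\lambda_{ij}e_{ii}ye_{jj}$. The constants $e_{ii}$ belong to $A$, so after subtracting an elementary operator we may assume that $\phi_0=0$.

Then $\phi_t=0$ outside the open set $V=\{t:t|S\neq0\}$. For $t\in V$ let $s(t)$ be the first nonzero term of $t_{i_1},t_{i_2},\ldots$. The function $s$ is locally constant and $s(gt)=gs(t)$, so the matrix units $f_{ij}(t)=d(s(t))e_{ij}d(s(t))^*$ are continuous and equivariant on $V$. Write $\phi_t(y)=\sum c_{ijkl}(t)f_{ij}(t)yf_{kl}(t)$. The coefficients are $G$-invariant and bounded by a multiple of $\|\phi_t\|$, so they extend continuously by $0$ to $K$. Factor each of them as $c=c'c''$ with $c''=|c|^{1/2}=|c'|$. The functions $c'_{ijkl}f_{ij}$ and $c''_{ijkl}f_{kl}$, extended by $0$, lie in $A$. Thus $\phi\in\e{A}$.
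\end{proof}

In what follows $\hat A$ is the spectrum of $A$, $\h_\pi$ is the space of a representation $\pi$, square brackets around a set of vectors denote its closed linear span, and $\|\cdot\|_1$ is the trace norm.

\section{Ideal preserving maps on free products}

The first two lemmas serve both Theorem \ref{th1} and Theorem \ref{th3}(i). Fix $n\in\bn\cup\{\infty\}$. A unital representation is called {\em admissible} if its dimension is at most $n$; for $n=\infty$ this is no restriction. Let $B$ be a unital C$^*$-algebra whose admissible representations separate points, and let $I$ be uncountable. Let $A$ be the quotient of $B*C^*(\mathbb F_I)$ by the common kernel of its admissible representations. It is generated by a copy of $B$ and unitaries $u_i$ $(i\in I)$. For $S\subseteq I$ put
$$A_S=C^*(B,\,u_i:i\in S).$$
The algebras $A_S$ with $S$ finite have dense union, and every element of $A$ lies in some $A_S$ with $S$ countable.

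We use the universal property in two forms. First, for any unitaries $z_i\in A$ there is an endomorphism of $A$ which fixes $B$ and sends each $u_i$ to $z_i$. We call it a {\em substitution}. The substitution $u_i\mapsto1$ $(i\in I)$ is a retraction onto $B$. Second, an admissible representation of $A_S$ extends to $A$ on the same space, with arbitrarily prescribed unitary values at the $u_i$, $i\notin S$.

Let $J$ be an ideal of $A$, let $\phi:J\to J$ be a linear map preserving ideals, and let $a\in J$. For every $*$-homomorphism $\theta$ defined on $A$, the ideal $J\cap\ker\theta$ is invariant under $\phi$. Thus
\begin{equation}\label{comp}
\theta(x)=\theta(y)\ \Longrightarrow\ \theta(\phi(x))=\theta(\phi(y))\qquad(x,y\in J).
\end{equation}

\begin{lemma}\label{le21}
There are a countable set $S\subseteq I$ with $a\in A_S$, distinct indices $o,o'\in I\setminus S$ and an element $F\in A_{S\cup\{o,o'\}}$ such that
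$$\phi(zaz')=F[z,z']\quad\text{for all unitaries}\ z,z'\in A.$$
Here $F[z,z']$ is the image of $F$ under the substitution which sends $u_o$ to $z$ and $u_{o'}$ to $z'$, and fixes the other generators.
\end{lemma}

\begin{proof}
For a pair $\mathbf z=(z,z')$ of unitaries put $\Phi(\mathbf z)=\phi(zaz')$. Choose an uncountable family of disjoint pairs $P=(i,i')$ of distinct indices, and write $\mathbf u_P=(u_i,u_{i'})$.

Fix $\varepsilon>0$. For each $P$ choose a finite set $T_P\supseteq P$ and $f_P\in A_{T_P}$ with $\|\Phi(\mathbf u_P)-f_P\|<\varepsilon$. By the $\Delta$-system lemma \cite[II.1.5]{Ku} we can pass to an uncountable subfamily in which $T_P\cap T_Q$ is the same finite set $R=R_\varepsilon$ for all $P\neq Q$. After discarding finitely many pairs, no $P$ meets $R$. Let $\theta_{P,\mathbf z}$ be the substitution which sends $\mathbf u_P$ to $\mathbf z$, sends $u_i$ to $1$ for the other $i\in T_P\setminus R$, and fixes the remaining generators.

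If $P\neq Q$, there is a substitution $\theta$ which agrees with $\theta_{P,\mathbf z}$ on $A_{T_P}$ and with $\theta_{Q,\mathbf z}$ on $A_{T_Q}$. Since $\theta(\mathbf u_P)=\theta(\mathbf u_Q)$, (\ref{comp}) gives $\theta(\Phi(\mathbf u_P))=\theta(\Phi(\mathbf u_Q))$. Therefore
$$\|\theta_{P,\mathbf z}(f_P)-\theta_{Q,\mathbf z}(f_Q)\|<2\varepsilon.$$
The sets $T_Q\setminus R$ are disjoint. So for a given $\mathbf z$ and all but countably many $Q$, the substitution $\theta_{Q,\mathbf z}$ fixes both $\mathbf z$ and $\Phi(\mathbf z)$. It then has the same value at $\mathbf u_Q$ and at $\mathbf z$, and (\ref{comp}) gives $\theta_{Q,\mathbf z}(\Phi(\mathbf u_Q))=\Phi(\mathbf z)$. Hence $\|\Phi(\mathbf z)-\theta_{Q,\mathbf z}(f_Q)\|<\varepsilon$. Fixing one $P$ and putting $\Phi_\varepsilon(\mathbf z)=\theta_{P,\mathbf z}(f_P)$, we conclude that
\begin{equation}\label{3e}
\|\Phi(\mathbf z)-\Phi_\varepsilon(\mathbf z)\|<3\varepsilon\quad\text{for all}\ \mathbf z.
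\end{equation}

Let $S$ be a countable set which contains all $R_{1/m}$ $(m\in\bn)$ and satisfies $a\in A_S$. Choose distinct $o,o'\notin S$ and put $F=\Phi(u_o,u_{o'})$. For $\varepsilon=1/m$, the element $\Phi_\varepsilon(u_o,u_{o'})$ lies in $A_{S\cup\{o,o'\}}$, and the substitution $(u_o,u_{o'})\mapsto\mathbf z$ carries it to $\Phi_\varepsilon(\mathbf z)$. Letting $m\to\infty$ in (\ref{3e}) proves the lemma.
\end{proof}

Keep $S$, $o$, $o'$ and $F$ as in the lemma. Let $\rho$ be an admissible representation of $A_S$ on $\h$, and let $v,v'$ be unitaries on $\h$. Put $F_\rho(v,v')=\pi(F)$, where $\pi$ is any extension of $\rho$ with $\pi(u_o)=v$ and $\pi(u_{o'})=v'$. We call $\rho$ {\em full} if the operators $v\rho(a)v'$ span $\bh$, that is, if $\rho(a)$ generates $\bh$ algebraically as an ideal. A direct sum of two full representations is full, provided it is admissible.

\begin{lemma}\label{le22}
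For each full $\rho$ there is a unique linear map $L_\rho$ on $\bh$ with $L_\rho(v\rho(a)v')=F_\rho(v,v')$ for all unitaries $v,v'$. These maps respect unitary equivalence of representations. If $\rho=\rho_1\oplus\rho_2$ with $\rho_1,\rho_2$ full, and $p$ is the projection onto the first summand, then
$$L_\rho(x_1\oplus x_2)=L_{\rho_1}(x_1)\oplus L_{\rho_2}(x_2),\qquad L_\rho(px)=pL_\rho(x),\qquad L_\rho(xp)=L_\rho(x)p.$$
\end{lemma}

\begin{proof}
Suppose that a finite sum $\sum\lambda_kv_k\rho(a)v_k'$ vanishes. Choose distinct indices $i_k,i'_k\notin S$ and an extension $\pi$ of $\rho$ with $\pi(u_{i_k})=v_k$ and $\pi(u_{i'_k})=v'_k$. Then $\pi$ annihilates $x=\sum\lambda_ku_{i_k}au_{i'_k}$. By (\ref{comp}) and Lemma \ref{le21},
$$0=\pi(\phi(x))=\sum\lambda_k\pi(F[u_{i_k},u_{i'_k}])=\sum\lambda_kF_\rho(v_k,v'_k).$$
So $L_\rho$ is well defined. It respects unitary equivalence because $F_\rho$ does. In particular, it commutes with $\Ad w$ for every unitary $w\in\rho(A_S)'$.

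The direct sum formula is clear when $x_j=v_j\rho_j(a)v_j'$ for $j=1,2$. Replacing $v_1$ or $v_2$ by its negative and taking linear combinations gives it in general. Thus $L_\rho$ preserves the two diagonal corners of $\bh$ determined by $p$. The off-diagonal corners are the eigenspaces of $\Ad(ip+1-p)$ for the eigenvalues $\pm i$, so they are preserved as well. This proves the last two identities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Take $n=\infty$. Let $a\in J$ be positive of norm $1$, apply the two lemmas, and put $y=u_oau_{o'}$.

\medskip
{\em Proof that $F$ lies in the closed linear span of $A_SyA_S$.} Let $f$ be a bounded functional on $A$ which annihilates $A_SyA_S$. Write $f=\inner{\pi_0(\cdot)\xi}{\eta}$ with $\pi_0$ a unital representation. Let $p_0$ and $q_0$ be the projections onto $[\pi_0(A_S)\eta]$ and $[\pi_0(A_S)\xi]$. They commute with $\pi_0(A_S)$, and $p_0\pi_0(y)q_0=0$.

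Let $\pi_1$ be the sum of $\kappa$ copies of a faithful unital representation, where $\kappa$ is an infinite cardinal at least as large as the dimensions of that representation and of $\pi_0$. Then $\pi_1(a)$ is bounded below on a subspace of dimension $\kappa$. Hence every representation of $A_S$ of dimension $\kappa$ which contains $\pi_1|A_S$ is full. Put
$$\pi=\pi_0\oplus\pi_1\oplus\pi_1,\qquad\rho=\pi|A_S,\qquad p=p_0\oplus1\oplus0,\qquad q=q_0\oplus0\oplus1.$$
Each of $p$, $1-p$, $q$, $1-q$ determines a full subrepresentation of $\rho$, and $p\pi(y)q=0$. By Lemma \ref{le22},
$$p\pi(F)q=pL_\rho(\pi(y))q=L_\rho(p\pi(y)q)=0.$$
So $f(F)=0$, and the Hahn--Banach theorem gives the claim.

\medskip
{\em Proof that $\|\mu(t)(y)\|=\|t\|_h$ for $t\in A_S\hg A_S$.} The Haagerup tensor product is injective, so we may regard $A_S\hg A_S$ as a subspace of $A\hg A$. Only the inequality $\geq$ needs proof, and only for a finite sum $t=\sum a_k\otimes b_k$. Let $\rho$ be a faithful unital representation of $A_S$ on $\h$ with infinite multiplicity. By Haagerup's theorem (see \cite[5.4.11]{AM}), $\|t\|_h$ is the completely bounded norm of the map $\psi(x)=\sum\rho(a_k)x\rho(b_k)$ on $\bh$. Because of the infinite multiplicity this equals $\|\psi\|$. By the Russo--Dye theorem it is the supremum of $\|\psi(w)\|$ over all unitaries $w$.

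Given a finite dimensional subspace of $\h$ and $\varepsilon>0$, choose a unitary $v'$ which maps this subspace into the infinite dimensional spectral subspace of $\rho(a)$ for $[1-\varepsilon,1]$. With $v=wv'^*$, the operators $v\rho(a)v'$ and $w$ differ by at most $\varepsilon$ on the given subspace. So $w$ is a strong limit of contractions $v\rho(a)v'$. Each $\psi(v\rho(a)v')$ is the image of $\mu(t)(y)$ under a representation of $A$. Hence $\|\psi(w)\|\leq\|\mu(t)(y)\|$, as required.

\medskip
{\em Conclusion.} By the two steps, $F=\mu(t_a)(y)$ for some $t_a\in A_S\hg A_S$. Applying substitutions, we get $\phi(zaz')=\mu(t_a)(zaz')$ for all unitaries $z,z'$. Thus $\phi=\mu(t_a)$ on the algebraic ideal of $A$ generated by $a$.

The second step does not involve $\phi$. It holds for every countable $S$ with $a\in A_S$ and any distinct $o,o'\notin S$. Every $t\in A\hg A$ lies in $A_S\hg A_S$ for such an $S$. Hence
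\begin{equation}\label{norm}
\|t\|_h=\max\{\|\mu(t)(zaz')\|:\ z,z'\ \text{unitary in}\ A\}
\end{equation}
for every $t\in A\hg A$ and every positive $a\in A$ of norm $1$.

Let $b\in J$ be another positive element of norm $1$. By (\ref{norm}) with $t=a\otimes b$, there is a nonzero $c\in aAb$. The maps $\mu(t_a)$ and $\mu(t_b)$ both agree with $\phi$ on the algebraic ideal generated by $c^*c$, so $t_a=t_b$ by (\ref{norm}). Denote this common tensor by $t$. Since $J$ is spanned by its positive elements, $\phi=\mu(t)|J$. Finally, (\ref{norm}) gives the uniqueness of $t$ and the inequalities $\|t\|_h\leq\|\phi\|\leq\|\phi\|_{\rm cb}\leq\|t\|_h$. Finite tensors converging to $t$ give elementary operators on $J$ converging to $\phi$.
\end{proof}

\section{The subhomogeneous analogue of the free product}

For finite $n$ we cannot enlarge representations at will. The Hahn--Banach argument is replaced by Kaplansky's Stone--Weierstrass theorem \cite[Section 11.1]{Dix}: a C$^*$-subalgebra of a unital type I C$^*$-algebra, which contains the unit and separates the pure states, is the whole algebra.

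\begin{proof}[Proof of Theorem \ref{th3}{\rm(i)}]
Let $A$ be the algebra of Section 2 for the given $B$ and $n$. Its irreducible representations have dimension at most $n$, and $B$ is a retract of it. Let $\phi\in\ib{A}$, and apply Lemmas \ref{le21} and \ref{le22} with $J=A$ and $a=1$. Every admissible representation $\rho$ of $A_S$ is now full. Since $\rho(A_S)'$ is spanned by its projections, $L_\rho$ is a bimodule map over $\rho(A_S)'$. Testing on unitaries, we see that
\begin{equation}\label{fib}
\pi(\phi(x))=L_{\pi|A_S}(\pi(x))\qquad(x\in A)
\end{equation}
for every admissible representation $\pi$ of $A$.

Let $\Omega_k$ be the space of unital $*$-homomorphisms $A_S\to\mat{k}$, which is compact for pointwise convergence. Regard $\mat{k}$ as a Hilbert space with the Hilbert--Schmidt norm and put
$$\mathcal C=\bigoplus_{k\leq n}C(\Omega_k,{\rm B}(\mat{k})).$$
For a fixed unitary $v$, the matrix $L_\rho(v)=F_\rho(v,1)$ depends continuously on $\rho$, because $F$ is a norm limit of polynomials in $u_o$, $u_{o'}$, their adjoints and elements of $A_S$. So $L=(L_\rho)$ belongs to $\mathcal C$. For $t=\sum a_k\otimes b_k\in A_S\otimes A_S$ put $t_\rho(x)=\sum\rho(a_k)x\rho(b_k)$. The functions $\rho\mapsto t_\rho$ form a unital $*$-subalgebra of $\mathcal C$. Let $\mathcal D$ be its closure.

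We claim that for any two points $\rho,\rho'$ there is a $t$ with $t_\rho=L_\rho$ and $t_{\rho'}=L_{\rho'}$. Let $\sigma_1,\ldots,\sigma_m$ be the inequivalent irreducible constituents of $\rho\oplus\rho'$, acting on $\h_1,\ldots,\h_m$. The algebra $A_S$ maps onto $\bigoplus_i{\rm B}(\h_i)$. We can therefore prescribe arbitrarily and independently the linear maps induced by $t$ on the spaces ${\rm B}(\h_j,\h_i)$. For $i=j$ we prescribe $L_{\sigma_i}$. For $i\neq j$, if $\sigma_i\oplus\sigma_j$ is admissible, we prescribe the restriction of $L_{\sigma_i\oplus\sigma_j}$ to the corner ${\rm B}(\h_j,\h_i)$.

Now decompose $\rho$ into copies of the $\sigma_i$. Both $t_\rho$ and $L_\rho$ are bimodule maps over $\rho(A_S)'$. So it suffices to compare them on the corners between one chosen copy of $\sigma_j$ and one chosen copy of $\sigma_i$, the same copy if $i=j$. There they agree by the direct sum formula of Lemma \ref{le22}. The same applies to $\rho'$, and the claim follows.

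Thus $\mathcal D$ and $C^*(\mathcal D,L)$ have the same image under evaluation at any two points. Each pure state of $C^*(\mathcal D,L)$ extends to a pure state of $\mathcal C$, so it factors through a point evaluation. Hence $\mathcal D$ separates these states, and $L\in\mathcal D$ by Kaplansky's theorem. Given $\varepsilon>0$, choose $t$ with $\|L_\rho-t_\rho\|\leq\varepsilon$ for all $\rho$. By (\ref{fib}), $\|\phi-\mu(t)\|\leq\sqrt n\,\varepsilon$.
\end{proof}

\section{From exact to subhomogeneous C$^*$-algebras}

In this section $A$ is an arbitrary C$^*$-algebra until exactness is assumed. Let $\tilde A$ be its unitization ($\tilde A=A$ if $A$ is unital). Irreducible representations of $A$ are extended to $\tilde A$. For positive $b\in\tilde A$, let $\her(b)$ be the norm closure of $b\tilde Ab$. The function $\pi\mapsto\rank\pi(b)$ is lower semicontinuous on $\hat A$.

If $C$ is a hereditary subalgebra and $\pi\in\hat A$, then $\pi(C)$ acts irreducibly on $[\pi(C)\h_\pi]$. Suppose this space has dimension at least $r$. By Kadison's transitivity theorem, there is a self-adjoint $c\in C$ such that $\pi(c)$ has any $r$ prescribed real eigenvalues. By functional calculus, $C$ then contains $r$ mutually orthogonal positive contractions whose images under $\pi$ all have the eigenvalue $1$.

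\begin{lemma}\label{le41}
Let $O_1\supseteq O_2\supseteq\cdots$ be nonempty open subsets of $\hat A$ with $\dim\pi\geq n$ for $\pi\in O_n$. There exist mutually orthogonal positive contractions $h_n\in A$, representations $\pi_n\in O_n$ and unit vectors $\xi_n$ such that $\pi_n(h_n)\xi_n=\xi_n$ and $\pi(h_n)=0$ for all $\pi\notin O_n$.
\end{lemma}

\begin{proof}
Call a hereditary subalgebra $C$ {\em rich} if for each $m$ there is $\pi\in O_m$ with $\dim[\pi(C)\h_\pi]\geq m$. The algebra $A$ is rich. By recursion, it suffices to find in a rich $C$ a suitable $h_n$ whose annihilator in $C$ is again rich.

Let $J_n$ be the ideal with spectrum $O_n$. Choose $\pi_n\in O_n$ with $\dim[\pi_n(C)\h_{\pi_n}]\geq2$. This space is unchanged if $C$ is replaced by $C\cap J_n$. So there is a self-adjoint $c\in C\cap J_n$ such that $\pi_n(c)$ has the eigenvalues $\pm1$. Put $h^\pm=k(\pm c)$, where $k(t)=\min\{1,(2t-1)_+\}$, and let $C^\pm$ be the two-sided annihilator of $h^\pm$ in $C$.

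Choose real continuous functions with $g^++g^-=1$, where $g^+$ vanishes on $[1/2,\infty)$ and $g^-$ vanishes on $(-\infty,-1/2]$. For $y\in C$ we have $g^\pm(c)yy^*g^\pm(c)\in C^\pm$. Hence, for all $\pi$,
$$\dim[\pi(C)\h_\pi]\leq\dim[\pi(C^+)\h_\pi]+\dim[\pi(C^-)\h_\pi].$$
Since the sets $O_m$ decrease, one of $C^\pm$ is rich. Take the corresponding $h^\pm$ for $h_n$.
\end{proof}

Let $h_n,\pi_n,\xi_n$ be as in the lemma. Suppose that for each $n$ we have finitely many mutually orthogonal positive contractions $c_{n,i}\in\tilde A$ such that each $\pi_n(c_{n,i})$ fixes a unit vector $\zeta_{n,i}$. Choose contractions $y_{n,i}\in A$ with $\pi_n(y_{n,i})\xi_n=\zeta_{n,i}$, and put
$$w_{n,i}=c_{n,i}y_{n,i}h_n.$$
These are contractions, $w_{n,i}^*w_{n,j}=0$ for $i\neq j$, and $\pi_n(w_{n,i})\xi_n=\zeta_{n,i}$. Given scalar matrices $\Gamma_n=[\gamma^{(n)}_{ij}]$, define
\begin{equation}\label{phin}
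\phi_n(x)=\sum_{i,j}\gamma^{(n)}_{ij}w_{n,i}^*xw_{n,j}\qquad(x\in A).
\end{equation}

\begin{lemma}\label{le42}
Suppose that $\|\Gamma_n\|_1=1$, that $\|\Gamma_n\|\to0$, and that $\|\phi_n(x)\|\to0$ for each $x\in A$. Then $\phi(x)=\sum_n\phi_n(x)$ defines a complete contraction in $\icb{A}$ at distance $1$ from $\e{A}$.
\end{lemma}

\begin{proof}
If $(\alpha_i)$ is a unit vector, then $\|\sum_i\alpha_iw_{n,i}\|\leq1$ by orthogonality. The singular value decomposition of $\Gamma_n$ therefore writes $\phi_n$ as a convex combination of maps $x\mapsto w^*xw'$ with $w,w'$ contractions. So $\phi_n$ is a complete contraction. Its range lies in $h_nAh_n$, and these subalgebras are mutually orthogonal. Hence the series converges in norm for each $x$, and $\phi$ is a complete contraction preserving ideals.

For $m\neq n$ we have $\pi_n(h_m)\xi_n=0$. Thus
$$\inner{\pi_n(\phi(x))\xi_n}{\xi_n}=\sum_{i,j}\gamma^{(n)}_{ij}\inner{\pi_n(x)\zeta_{n,j}}{\zeta_{n,i}}=\tr(\pi_n(x)D_n),$$
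where $D_n$ has the same nonzero singular values as $\Gamma_n$. If $\psi\in\e{A}$ has length at most $m$, then $\inner{\pi_n(\psi(x))\xi_n}{\xi_n}=\tr(\pi_n(x)R_n)$ with $\rank R_n\leq m$. Let $P_n$ be the range projection of $R_n$. By the Kaplansky density theorem,
$$\|\phi-\psi\|\geq\|D_n-R_n\|_1\geq\|(1-P_n)D_n\|_1\geq1-m\|\Gamma_n\|.$$
Now let $n\to\infty$.
\end{proof}

The difficulty is to make $\phi_n(x)$ tend to $0$ for all $x$ simultaneously. The next lemma is the only place where exactness enters. It is a consequence of \cite[Theorem A]{HT}, which states the following. For independent GUE matrices $X^{(N)}_1,\ldots,X^{(N)}_r$ of size $N$ and entry variance $1/N$, almost surely
$$\|P(X^{(N)}_1,\ldots,X^{(N)}_r)\|\to\|P(x_1,\ldots,x_r)\|$$
for all noncommutative polynomials $P$, where $(x_j)$ is a free semicircular system. The passage to exact coefficients is also in \cite[Section 9]{HT}; we recall the argument.

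Consider a matrix $G$ with rows and columns indexed by the words in $\{0,1\}^n$. For $l\leq n$ and $s,t\in\{0,1\}^l$, let $G^{st}$ be its block formed by the rows beginning with $s$ and the columns beginning with $t$.

\begin{lemma}\label{le43}
There are nonzero scalar matrices $G_n$, indexed by $\{0,1\}^n$, such that $\|G_n\|\leq3$ and $\|G_n\|_1\geq2^n/3$ for large $n$, and the following holds. For each $l\geq0$ and any elements $y_{st}$ $(s,t\in\{0,1\}^l)$ of an exact C$^*$-algebra,
$$\limsup_n\Big\|\sum_{s,t}G_n^{st}\otimes y_{st}\Big\|\leq2^{-l/2}\Big(\Big\|\sum_{s,t}y_{st}^*y_{st}\Big\|^{1/2}+\Big\|\sum_{s,t}y_{st}y_{st}^*\Big\|^{1/2}\Big).$$
\end{lemma}

\begin{proof}
Let the entries of $G_n$ be independent centred complex Gaussian variables of variance $2^{-n}$. For fixed $l$ we have $2^{l/2}G_n^{st}=(X_{st}+iX'_{st})/\sqrt2$, where the $X_{st},X'_{st}$ are independent normalized GUE matrices of size $2^{n-l}$. Put $Q=\prod_{n\geq l}\mat{2^{n-l}}$ and $Q_0=\bigoplus_{n\geq l}\mat{2^{n-l}}$. By the quoted theorem, almost surely the classes of the sequences $(2^{l/2}G_n^{st})_n$ in $Q/Q_0$ generate the same C$^*$-algebra as a free circular system $(c_{st})$, with matching generators. Also $2^{-n}\tr(G_n^*G_n)\to1$ almost surely. Fix a realization for which all this holds for every $l$.

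Let the $y_{st}$ lie in an exact algebra $A$. By the definition of exactness, for minimal tensor products,
$$(Q\otimes A)/(Q_0\otimes A)=(Q/Q_0)\otimes A.$$
The quotient norm on the left is the upper limit of the norms of the coordinates. So the upper limit in the lemma equals $2^{-l/2}\|\sum c_{st}\otimes y_{st}\|$. On Fock space $c_{st}=\ell_{st}+m_{st}^*$, where the $\ell_{st}$ and $m_{st}$ are isometries with mutually orthogonal ranges. This gives the inequality. For $l=0$ it yields $\limsup\|G_n\|\leq2$. Finally, $\|G_n\|_1\geq\tr(G_n^*G_n)/\|G_n\|\geq2^n/3$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}{\rm(i)}]
On $[0,1]$ consider the functions
$$g(t)=\min\{4t,1\},\qquad e(t)=\min\{(4t-1)_+,1\},\qquad f(t)=(2t-1)_+,$$
which satisfy $ge=e$ and $ef=gf=f$. Call a finite family $(b_1,\ldots,b_k)$ of mutually orthogonal positive contractions in $\tilde A$ {\em large} if for every $r$ there is $\pi\in\hat A$ such that each $\pi(b_i)$ has the eigenvalue $1$ with multiplicity at least $r$. Since $A$ is not subhomogeneous, the family consisting of $1$ alone is large.

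We say that the member $b_1$ of a large family {\em splits} if there are orthogonal positive contractions $b',b''\in\her(e(b_1))$ such that the family
$$(b',b'',g(b_2),\ldots,g(b_k))$$
is large. Splitting of the other members is defined in the same way.

\medskip
{\bf Suppose first that some large family has a member which does not split.} Let this member be $b_1$. Apply Lemma \ref{le41} to the sets
$$O_n=\{\pi\in\hat A:\ \rank\pi(f(b_i))\geq2n\ \text{for}\ i=1,\ldots,k\}.$$
Choose the elements $c_{n,1},\ldots,c_{n,2n}$ in $\her(f(b_1))$ and put
$$\phi_n(x)=\frac1n\sum_{i=1}^nw_{n,i}^*xw_{n,n+i}.$$
This has the form (\ref{phin}) with $\|\Gamma_n\|_1=1$ and $\|\Gamma_n\|=1/n$. By Lemma \ref{le42} it remains to show that $\phi_n(x)\to0$ for every self-adjoint contraction $x\in A$.

Let $\delta$ be the reciprocal of a positive integer. For each $\gamma$ in the finite set $\Sigma=\delta\mathbb Z\cap[-1,1]$ put $y_\gamma=e(b_1)(x-\gamma)e(b_1)$. The elements $\min\{1,(\pm y_\gamma)_+/\delta\}$ are orthogonal positive contractions in $\her(e(b_1))$, and they do not split $b_1$. For $\pi\in O_M$, each $\pi(g(b_i))$ has the eigenvalue $1$ with multiplicity at least $M$. Hence there is an $M$ with the following property. For all $\gamma\in\Sigma$ and $\pi\in O_M$, at least one of the spectral projections of $\pi(y_\gamma)$ for $[\delta,\infty)$ and $(-\infty,-\delta]$ has rank less than $M$.

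Fix $\pi\in O_M$. Let $\mathcal K$ be the space of fixed vectors of $\pi(e(b_1))$, let $T$ be the compression of $\pi(x)$ to $\mathcal K$, and let $E_T$ be its spectral measure. Then $T-\gamma$ is the compression of $\pi(y_\gamma)$. By the min-max principle, for each $\gamma\in\Sigma$ one of $E_T[\gamma+\delta,\infty)$ and $E_T(-\infty,\gamma-\delta]$ has rank less than $M$.

Take the least $\gamma\in\Sigma$ for which $E_T[\gamma+\delta,\infty)$ has rank less than $M$; the point $1$ has this property. Then $E_T(-\infty,\gamma-2\delta]$ has rank less than $M$ too. This is trivial if $\gamma=-1$, and otherwise it follows from the alternative at $\gamma-\delta$. Consequently
$$T=\gamma+T'+R,\qquad\|T'\|\leq2\delta,\qquad\|R\|_1\leq4M.$$

For unit vectors $\xi,\eta\in\h_\pi$, the $2n$ vectors $\pi(w_{n,n+i})\xi$ and $\pi(w_{n,i})\eta$ $(1\leq i\leq n)$ lie in $\mathcal K$, are mutually orthogonal, and have norm at most $1$. The scalar $\gamma$ therefore contributes nothing, and
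$$|\inner{\pi(\phi_n(x))\xi}{\eta}|=\frac1n\Big|\sum_{i=1}^n\inner{T\pi(w_{n,n+i})\xi}{\pi(w_{n,i})\eta}\Big|\leq2\delta+\frac{4M}n.$$
If $n\geq M$ and $\pi\notin O_M$, then $\pi(h_n)=0$ and $\pi(\phi_n(x))=0$. So $\|\phi_n(x)\|\leq2\delta+4M/n$ for all $n\geq M$. As $\delta$ can be arbitrarily small, $\phi_n(x)\to0$.

\medskip
{\bf Suppose now that every member of every large family splits.} Starting from $b_\emptyset=1$, we construct large families $(b_s)_{s\in\{0,1\}^l}$ for all $l$. Given the family of level $l$, split its $2^l$ members one after another. When the turn of $s$ comes, $b_s$ has been replaced by its image $\tilde b_s\in\her(b_s)$ under an iterate of $g$. Put $p_s=g(\tilde b_s)$. The two elements which replace $\tilde b_s$ lie in $\her(e(\tilde b_s))$, and stay there under later applications of $g$. Their final values are $b_{s0}$ and $b_{s1}$.

Thus $\her(b_{s0})$ and $\her(b_{s1})$ are contained in $\her(b_s)$, and $p_s$ acts on them as a unit. The $p_s$ of one level are mutually orthogonal positive contractions. If the word $t$ is longer than $s$ and $c\in\her(b_t)$, then
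\begin{equation}\label{tree}
p_sc=c\ \ \text{if $t$ begins with $s$},\qquad p_sc=0\ \ \text{otherwise}.
\end{equation}

The sets
$$O_n=\{\pi\in\hat A:\ \pi(b_t)\neq0\ \text{for all}\ t\in\{0,1\}^n\}$$
satisfy the hypotheses of Lemma \ref{le41}. Choose $c_{n,t}\in\her(b_t)$ for $t\in\{0,1\}^n$, and define $\phi_n$ by (\ref{phin}) with $\Gamma_n=G_n/\|G_n\|_1$, where $G_n$ is as in Lemma \ref{le43}. Then $\|\Gamma_n\|\to0$.

Fix $x\in A$ and $l$. For $n>l$ write the words of length $n$ as $s\alpha$, where $s$ has length $l$. Let $W_n$ be the column with entries $W_{n,\alpha}=\sum_sw_{n,s\alpha}$, and put
$$T_n=\sum_{s,t\in\{0,1\}^l}G_n^{st}\otimes p_sxp_t.$$
By (\ref{tree}), $p_sW_{n,\alpha}=w_{n,s\alpha}$. Hence $\phi_n(x)=W_n^*T_nW_n/\|G_n\|_1$. By orthogonality, $\|W_n\|^2=\|\sum_{s,\alpha}w_{n,s\alpha}^*w_{n,s\alpha}\|\leq2^n$. So $\|\phi_n(x)\|\leq3\|T_n\|$ for large $n$.

The elements $y_{st}=p_sxp_t$ belong to the exact algebra $A$. Since $\sum_sp_s^2\leq1$, both $\sum y_{st}^*y_{st}$ and $\sum y_{st}y_{st}^*$ have norm at most $\|x\|^2$. Lemma \ref{le43} gives
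$$\limsup_n\|\phi_n(x)\|\leq6\cdot2^{-l/2}\|x\|.$$
As $l$ is arbitrary, $\phi_n(x)\to0$, and Lemma \ref{le42} applies.
\end{proof}

\section{From subhomogeneous to homogeneous C$^*$-algebras}

The two lemmas of this section adapt arguments from \cite[Sections 1 and 4]{M}. Magajna uses metrizability to find a point at infinity where the multiplier algebra has a full matrix fibre. Here property (U) for the homogeneous ideal shows that all fibres are full matrix algebras.

\begin{lemma}\label{le51}
An $n$-homogeneous C$^*$-algebra $J$ with property {\rm(U)} is of finite type.
\end{lemma}

\begin{proof}
The map $\tau_0(y)=\frac1n\tr(y)1$ on $\mat{n}$ has length $n^2$. Choose $\varepsilon>0$ smaller than its distance to the closed set of maps of length less than $n^2$. Applying $\tau_0$ in each fibre gives a map $\tau\in\icb{J}$. Take $\psi(x)=\sum a_kxb_k$ in $\e{J}$ with $\|\tau-\psi\|\leq\varepsilon$.

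Consider the compact space of unital $*$-homomorphisms $M(J)\to\mat{n}$. Let $Y$ be the closure in it of the set of those which map $J$ onto $\mat{n}$. For $\sigma$ in this set, and by continuity for all $\sigma\in Y$, the map $y\mapsto\sum\sigma(a_k)y\sigma(b_k)$ is within $\varepsilon$ of $\tau_0$. So the matrices $\sigma(a_k)$ span $\mat{n}$, and $\sigma$ is irreducible. Since $M(J)$ embeds into $C(Y,\mat{n})$, each of its irreducible representations is contained in some $\sigma\in Y$. Hence $M(J)$ is $n$-homogeneous.
\end{proof}

If $n$ is the largest dimension of an irreducible representation of $A$, the common kernel of the irreducible representations of smaller dimension is an $n$-homogeneous ideal, called {\em the} $n$-homogeneous ideal of $A$.

\begin{lemma}\label{le52}
Let $A$ be subhomogeneous with property {\rm(U)}, and let $n$ be the largest dimension of its irreducible representations. If the $n$-homogeneous ideal $J$ is of finite type, then it is a direct summand of $A$.
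\end{lemma}

\begin{proof}
Write $M(J)=\Gamma(\mathcal E)$ for a locally trivial bundle over a compact space $X$. Then $J=\Gamma_0(\mathcal E|U)$ for a dense open set $U$. For $t\in X$, let $\pi_t$ be the canonical homomorphism $M(A)\to M(J)$ followed by evaluation at $t$. Put $Z=X\setminus U$. If $\pi_t(A)=0$ for all $t\in Z$, then the canonical homomorphism is a retraction of $A$ onto $J$, and $J$ is a direct summand.

Otherwise choose $t_0\in Z$ at which $\dim\pi_t(A)$ attains its maximum over $Z$, and trivialize $\mathcal E$ near $t_0$. We have $\pi_{t_0}(A)\neq0$. Also $\pi_{t_0}(A)\neq\mat{n}$, because $\pi_{t_0}$ annihilates $J$ and $A/J$ has no irreducible representation of dimension $n$. Since $\pi_{t_0}(A)$ is an ideal in $\pi_{t_0}(M(A))$, the latter is a proper subalgebra of $\mat{n}$. So it commutes with a projection $p\neq0,1$. Choose a nonzero partial isometry $v\in p\mat{n}(1-p)$. The map $\Lambda(y)=vyv$ annihilates $\pi_{t_0}(A)$.

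For $t\in Z$ near $t_0$, the space $\pi_t(A)$ has constant dimension by the choice of $t_0$. Hence the Hilbert--Schmidt orthogonal projection $Q_t$ onto it depends continuously on $t$. Multiply $\Lambda\circ(1-Q_t)$ by a cut-off function and apply the Tietze theorem. This gives a continuous family $(\Lambda_t)_{t\in X}$ of linear maps on the fibres, such that $\Lambda_{t_0}=\Lambda$ and $\Lambda_t(\pi_t(A))=0$ for all $t\in Z$. The formula
$$\phi(x)(t)=\Lambda_t(\pi_t(x))$$
defines a completely bounded map $\phi:A\to J$. If $x$ belongs to an ideal $J'$ of $A$, then $\phi(x)$ vanishes at each $t\in U$ with $\pi_t(J')=0$. Thus $\phi(x)\in J'\cap J$, and $\phi\in\icb{A}$.

Let $\psi(x)=\sum a_kxb_k$ be in $\e{A}$, and put $\psi_t(y)=\sum\pi_t(a_k)y\pi_t(b_k)$. For $t\in U$ the map $\pi_t$ is onto the fibre, so $\|\Lambda_t-\psi_t\|\leq\|\phi-\psi\|$. By continuity this holds also at $t_0$. But $p\psi_{t_0}(v^*)=\psi_{t_0}(pv^*)=0$, while $p\Lambda(v^*)=v$. Hence $\|\phi-\psi\|\geq1$, which contradicts property (U).
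\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}{\rm(ii)} and {\rm(iii)}]
Sufficiency in (ii) was proved in Section 1. Suppose that $A\neq0$ is exact and all its ideals have property (U). By (i), the dimensions of its irreducible representations have a finite maximum $n$. By Lemmas \ref{le51} and \ref{le52}, the $n$-homogeneous ideal is a direct summand of finite type. The complementary summand satisfies the same hypotheses with a smaller $n$, so (ii) follows by induction.

For (iii), suppose that $A$ has property (U) and second countable primitive spectrum. By (i) it is subhomogeneous. So it has a finite composition series whose factors are homogeneous algebras over second countable locally compact spaces. These factors are separable, hence so is $A$, and \cite[Theorem 1.1]{M} applies. The converse follows from (ii).
\end{proof}

We have not found an intrinsic description of the nonseparable subhomogeneous algebras with property (U). Theorem \ref{th3}(i) shows that, apart from subhomogeneity, such a description can impose no condition on their unital quotients. We also do not know whether exactness can be removed from Theorem \ref{th2}(ii) if property (U) is required for all ideals of all quotients.

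\end{document}
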